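\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{center}
\uppercase{\bf Dense sets of natural numbers containing few divisors of every integer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
For $A\subset\N$, let $f_A(x)$ be the sum of the reciprocals of the elements of $A$ up to $x$, and let $D_A(x)$ be the largest number of elements of $A$ dividing a single $n\le x$. Erd\H{o}s and S\'ark\"ozy found that $D_A(x)/f_A(x)$ can stay bounded when $f_A(x)\asymp\log\log x$, but not when $f_A(x)>(\log\log x)^{20}$. We show that the transition takes place at
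$$\frac{e^{1-\gamma}}{2\sqrt\pi}\,(\log\log x)(\log\log\log x)^{1/4}\exp\left(2\sqrt{\log\log\log x}\right).$$
This comes from an asymptotic formula for the maximum of $f_A(x)$ subject to $D_A(x)\le D$, valid when $D\to\infty$ and $D\le\log x$. For all larger $D$ we determine the logarithm of the maximum asymptotically. We also prove that $\limsup \log D_A(x)/(\log f_A(x))^2\ge 0.29907\dots$ whenever $f_A(x)\to\infty$, and that this constant is best possible.

\section{Introduction}

This paper gives an asymptotically exact solution to an extremal problem on divisors, studied by Erd\H{o}s and S\'ark\"ozy in the series \cite{es1,es2,es3,es4}. It is the $L^\infty$ counterpart of the question of Erd\H{o}s and Graham on least common multiples that was answered by Tao \cite{tao}.

We write $\log_2$ and $\log_3$ for the iterated logarithms. For $A\subset\N$ put
$$f_A(x)\coloneqq\sum_{a\in A:\,a\le x}\frac1a,\qquad d_A(n)\coloneqq\#\{a\in A:a\mid n\},\qquad D_A(x)\coloneqq\max_{n\le x}d_A(n).$$
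Since $\sum_{n\le x}d_A(n)=\sum_{a\in A}\lfloor x/a\rfloor$, the mean of $d_A$ on $[1,x]$ is $f_A(x)+O(1)$, and
\begin{equation}\label{trivial}
f_A(x)\le D_A(x)+1 .
\end{equation}
The question is when this trivial inequality can be close to the truth.

\begin{problem}\label{prob}
How large must $f_A(x)$ be in order to force $D_A(x)/f_A(x)\to\infty$? More generally, estimate
$$R(x,D)\coloneqq\max\{f_A(x):D_A(x)\le D\}.$$
\end{problem}

For an integer $D$, the condition $D_A(x)\le D$ says that any $D+1$ distinct elements of $A$ have least common multiple exceeding $x$. In \cite{es1}, Erd\H{o}s and S\'ark\"ozy constructed examples in which $f_A(x)$ and $D_A(x)$ both have order $\log_2x$. In \cite{es3} they proved that $f_A(x)>(\log_2x)^{20}$ forces $D_A(x)/f_A(x)\to\infty$. In \cite{es4} they reached the same conclusion whenever $f=f_A(x)\to\infty$ and $A$ avoids the interval $[x^{1-f^{-1/3}},x]$. We know of no later improvement of these results.

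A natural way to bound $D_A(x)$ from below is through the second moment
$$\sum_{n\le x}d_A(n)^2=\sum_{a,a'\in A}\left\lfloor\frac{x}{\lcm(a,a')}\right\rfloor .$$
Erd\H{o}s and Graham \cite[p.~88]{eg} (problem \#442 at \url{https://erdosproblems.com}) asked whether $f_A(x)/\log_2x\to\infty$ makes the sum of $1/\lcm(a,a')$ over $a,a'\le x$ much larger than $f_A(x)^2$. Tao \cite{tao} showed that it does not, and that the threshold for that sum is $\exp(c\sqrt{\log_2x}\,\log_3x)$. This is far beyond $(\log_2x)^{20}$, so the second moment cannot decide Problem \ref{prob}. In particular it leaves open whether $\log_2x$ is the right threshold for the maximum. It turns out that $\log_2 x$ is slightly too small. With $\gamma$ denoting Euler's constant, define
$$\Theta(x)\coloneqq\frac{e^{1-\gamma}}{2\sqrt\pi}\,(\log_2x)(\log_3x)^{1/4}\exp\left(2\sqrt{\log_3x}\right),\qquad H(u)\coloneqq\int_0^u\frac{dv}{\lceil v\rceil}.$$
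Thus $H(u)=u$ for $u\le1$, and $H$ interpolates the harmonic numbers linearly.

\begin{theorem}[The threshold]\label{threshold}
As $x\to\infty$, the following hold.
\begin{itemize}
\item[(i)] There are sets $A$, depending on $x$, with $D_A(x)\sim f_A(x)\sim\Theta(x)$.
\item[(ii)] If $f_A(x)/\Theta(x)\to\infty$, then $D_A(x)/f_A(x)\to\infty$.
\item[(iii)] For each fixed $u>0$ one has $R(x,u\Theta(x))\sim H(u)\Theta(x)$.
\end{itemize}
\end{theorem}

So \eqref{trivial} is asymptotically attained up to $\Theta(x)$, and no further. Theorem \ref{threshold} is a special case of a formula that also covers the setting of \cite{es4}. For $x\ge e$ and $1\le y\le x$, let $R(x,y,D)$ be the maximum of $f_A(x)$ over all $A\subset[1,x/y]$ with $D_A(x)\le D$. Thus $R(x,D)=R(x,1,D)$. Put
\begin{gather*}
\Delta\coloneqq\log_2x-\log_2\max(y,e),\qquad H_\theta(u)\coloneqq\int_0^u\frac{dv}{\lceil v\rceil^{1+\theta}},\\
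G(D)\coloneqq\frac{e^{-1-\gamma}}{2\sqrt\pi}\,(\log D)^{1/4}\exp\left(2\sqrt{\log D}\right).
\end{gather*}

\begin{theorem}[Main theorem]\label{main}
Let $F\coloneqq\Delta G(D)$ and $\theta\coloneqq(\log D)^{-1/2}$. As $D\to\infty$, uniformly for all $x,y$ with $\Delta\ge\log D$, one has
$$R(x,y,D)=(1+o(1))\,F\,H_\theta(D/F).$$
\end{theorem}

The right-hand side is asymptotic to $D$ when $D\le F$. Beyond that point it grows like $F\log(D/F)$, and it eventually levels off at $F\sqrt{\log D}$. For example, if $\eps>0$ is fixed and $(\log_2x)^{1+\eps}\le D\le\log x$, then
$$R(x,D)\sim\frac{e^{-1-\gamma}}{2\sqrt\pi}\,(\log_2x)(\log D)^{3/4}\exp\left(2\sqrt{\log D}\right).$$

\begin{remark}\label{gap}
Suppose that $f=f_A(x)\to\infty$ and that $A$ avoids $(x^{1-\eps},x]$. Corollary \ref{cor} below shows that $D_A(x)/f\to\infty$ as soon as $\log(1/\eps)=o(f/G(f))$, and Theorem \ref{main} shows that this condition cannot be weakened. In particular, the exponent $\eps=f^{-1/3}$ of \cite{es4} can be replaced by $\exp(-f^{1-\delta})$ for any fixed $\delta>0$.
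\end{remark}

For $y=1$ the main theorem covers $D\le\log x$. In the remaining range we obtain a logarithmic asymptotic.

\begin{theorem}[Large multiplicities]\label{large}
As $x\to\infty$, uniformly for $D\ge\log x$,
$$\log R(x,D)\sim\inf_{\theta>0}\left(\theta\log D+\frac{1-(\log x)^{-\theta}}{\theta}\right).$$
\end{theorem}

A single infinite set cannot be extremal for every $x$. Erd\H{o}s and Graham \cite[p.~88]{eg} asked whether $D_A(x)$ must infinitely often exceed each fixed power of $f_A(x)$ (problem \#444). This was answered in \cite{es2}, where it is shown that $D_A(x)$ infinitely often exceeds $\exp(c(\log f_A(x))^2)$ if $c$ is a small constant, and that this can fail if $c$ is large. Our last result identifies the critical constant. Let $\tau=1.5936\dots$ be the positive root of $\tau=2(1-e^{-\tau})$, and put
$$c_*\coloneqq\frac{\tau e^{2-\tau}}8=0.29907\dots .$$

\begin{theorem}[Sharp form of \#444]\label{infinite}
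If $\sum_{a\in A}1/a=\infty$, then
$$\limsup_{x\to\infty}\frac{\log D_A(x)}{(\log f_A(x))^2}\ge c_* .$$
There is such a set $A$ for which equality holds.
\end{theorem}

\begin{remark}
Our methods say nothing new about bounded $D$. The case $D=1$ is the problem of Schinzel and Szekeres \cite{ss}. Erd\H{o}s's conjecture that $R(x,1)=1+o(1)$ is not addressed here; see Weingartner \cite{wein} for recent work on it.
\end{remark}

\subsection{Methods of proof}

The following discussion is informal. Write $K=\sqrt{\log D}$, and call $\log_2(x/a)$ the \emph{scale} of an integer $a$. The scales fill an interval of length $\Delta$.

For the upper bound, we fix a scale and test the inequality $d_A(n)\le D$ on a random integer $n$ that has as many prime factors as its size allows. This shows that most $a\in A$ of that scale have only about $K$ prime factors below $x/a$, and it restricts where those primes can lie. A local limit theorem counts such integers. Apart from the effect of very small primes, each unit of scale contributes at most $G(D)$.

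For the lower bound, we use the identity $\sum_{c\mid m}J_s(c)=m^s$ for the Jordan totient $J_s$, with $s$ adapted to the scale. The case $s=1$ is the identity of Gauss used in \cite{tao}. The identity yields sets that match the upper bound on each scale. They are relaxed versions of the sets of Schinzel and Szekeres \cite{ss}, whose elements $a$ have no prime factor below $x/a$.

The main difficulty is that one integer $n$ could have many divisors on many scales at once. However, if two of our integers divide the same $n\le x$ and their scales are far apart, then one of them divides the other. So each $a$ determines how many divisors $n$ has on much larger scales, and we discard $a$ when that number is too large. A second moment estimate shows that this loses no more than \eqref{trivial} requires.

The very small primes behave differently, because $n$ can contain all of them at no cost, on all scales simultaneously. They lead to unions of dilates $b\cdot A_b$, and hence to the harmonic numbers in the answer.

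\subsection{Notation and standard estimates}

The letter $p$ denotes a prime. An integer is \emph{$Y$-smooth} if all its prime factors are at most $Y$, and \emph{$Y$-rough} if they all exceed $Y$. For a finite set $B$ we write $f(B)=\sum_{a\in B}1/a$. Implied constants are absolute unless indicated.

By Mertens' theorems and partial summation, for $t\ge1$ and $0<\sigma\le1$,
\begin{equation}\label{m1}
\sum_{p\le e^t}\frac{(\log p)^\sigma}p=\frac{t^\sigma-1}\sigma+O(1).
\end{equation}
In particular this sum is at most $t^\sigma/\sigma$ when $\sigma$ is sufficiently small. Given $t$, we write $v(p)\coloneqq\log(t/\log p)$. If $v_1<v_2\le\log t$, and $\|h\|$ is the supremum of $|h|$ plus the total variation of $h$ on $[v_1,v_2]$, then likewise
\begin{equation}\label{m2}
\sum_{v_1\le v(p)<v_2}\frac{h(v(p))}p=\int_{v_1}^{v_2}h(v)\,dv+O\left(\frac{e^{v_2}}t\|h\|\right).
\end{equation}

For $X\ge Y\ge2$, the number of $Y$-rough integers up to $X$ is $O(X/\log Y)$. It is asymptotic to $e^{-\gamma}X/\log Y$ when $Y$ and $\log X/\log Y$ tend to infinity; see \cite[Chapter III.6]{ten}. With $r$ running over $Y$-rough integers, partial summation gives
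\begin{align}
\sum_{X\le r\le XY^2}\frac1r&\ll1&&(X>0,\ Y\ge2),\label{s1}\\
\sum_{X<r\le Xe^\ell}\frac1r&\sim\frac{e^{-\gamma}\ell}{\log Y}&&\left(\ell,\ Y,\ \frac{\log X}{\log Y}\to\infty\right).\label{s2}
\end{align}

\section{Random multiples}

All of our upper bounds start from the next lemma. Let $\theta_0>0$ be a sufficiently small absolute constant. Given $0<\theta\le\theta_0$ and $t\ge1$, put $\sigma\coloneqq\theta(1-\theta)$ and $Y\coloneqq e^t$. Define a completely additive function $g$ by setting $g(p)=0$ for $p>Y$, and
\begin{equation}\label{gdef}
w(p)\coloneqq\sigma\left(\frac t{\log p}\right)^{1-\theta},\qquad g(p)\coloneqq-\log\left(\frac1p+\frac1{w(p)}\right)-\frac{\log p}t
\end{equation}
for $p\le Y$. For these primes $w(p)\ge\sigma$, so $e^{-\theta g(p)}\le3/2$. We also have
\begin{equation}\label{gpoint}
e^{-\theta g(p)}\le\left(p^{-\theta}+w(p)^{-\theta}\right)p^{\theta/t}.
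\end{equation}

\begin{lemma}[Random multiples]\label{random}
Suppose that $D_A(x)\le D$. Then
\begin{align}
\sum_{\substack{a\in A:\ a\le x/Y\\ a\text{ is }Y\text{-smooth}}}\frac{e^{g(a)}}a&\le\frac D\theta,\label{r1}\\
\sum_{a\in A:\ t\le\log(x/a)\le et}\frac{e^{g(a)}}a&\ll\frac D\theta.\label{r2}
\end{align}
Moreover, for $1\le u\le t$,
\begin{equation}\label{r3}
\prod_{p\le e^u}\left(1-\frac{e^{-\theta g(p)}}p\right)^{-1}\ll\theta^{-2}\exp\left(\frac{u^\sigma-1}{\theta t^\sigma}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf m=\prod_{p\le Y}p^{\nu_p}$, where the $\nu_p$ are independent and
$$\P(\nu_p\ge j)=\left(\frac{w(p)}{p+w(p)}\right)^j\qquad(j\ge0).$$
For $Y$-smooth $b$ we have $\P(b\mid\mathbf m)=e^{g(b)}b^{1/t}/b$. Conditionally on $b\mid\mathbf m$, the quotient $\mathbf m/b$ has the same law as $\mathbf m$. Since $\E\nu_p=w(p)/p$, estimate \eqref{m1} gives
$$\E\log\mathbf m=\sigma t^{1-\theta}\sum_{p\le Y}\frac{(\log p)^\theta}p\le(1-\theta)t .$$
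By Markov's inequality, $\P(\mathbf m\le Y)\ge\theta$.

Fix a $Y$-rough $r$, and let $b$ run over the $Y$-smooth integers with $rb\in A$ and $rb\le x/Y$. If $b\mid\mathbf m$ and $\mathbf m/b\le Y$, then $rb$ divides $r\mathbf m$ and $r\mathbf m\le x$. At most $D$ of these events can occur together. Taking expectations, we obtain
\begin{equation}\label{fixedr}
\theta\sum_b\frac{e^{g(b)}b^{1/t}}b\le D .
\end{equation}
The case $r=1$ implies \eqref{r1}.

Now multiply \eqref{fixedr} by $r^{-1}(r/x)^{1/t}$ and sum over all $Y$-rough $r\le x$. Splitting into the ranges $xY^{-j-1}<r\le xY^{-j}$ and using \eqref{s1}, we see that these weights have sum $O(1)$. Hence
$$\sum_{a\in A:\ a\le x/Y}\frac{e^{g(a)}}a\left(\frac ax\right)^{1/t}\ll\frac D\theta,$$
which gives \eqref{r2}.

Finally, we have $p^{\theta/t}=1+O((\log p)/t)$ for $p\le Y$. By \eqref{gpoint} and \eqref{m1}, the logarithm of the product in \eqref{r3} is therefore at most
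$$\sum_pp^{-1-\theta}+\sum_{p\le e^u}\frac{w(p)^{-\theta}}p+O(1)\le\log\frac1\theta+\sigma^{-1-\theta}\,\frac{u^\sigma-1}{t^\sigma}+O(1).$$
Since $\sigma^{-1-\theta}=1/\theta+\log(1/\theta)+O(1)$, the claim follows.
\end{proof}

This already gives the upper bound in the main theorem up to a power of $\log D$. In particular, it replaces the exponent $20$ of \cite{es3} by $1+\eps$.

\begin{proposition}[Rough upper bound]\label{crude}
Let $D\ge1$ and $D_A(x)\le D$. If $1\le t\le\log x$ and $0<\theta\le\theta_0$, then
\begin{equation}\label{unit}
\sum_{a\in A:\ t\le\log(x/a)\le et}\frac1a\ll\theta^{-2}\exp\left(\theta\log D+\frac{1-(\log x)^{-\theta}}\theta\right).
\end{equation}
If $K=\sqrt{\log D}$ is sufficiently large, then this sum is $O(K^2e^{2K})$, and
\begin{equation}\label{crudeR}
R(x,y,D)\ll(\Delta+1)K^2e^{2K}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Z=\log(D/\theta)$. By \eqref{r2}, the terms with $g(a)>Z$ contribute $O(1)$. Write each remaining $a$ as $br$, where $b$ is $Y$-smooth and $r$ is $Y$-rough. For fixed $b$, the sum of $1/r$ is $O(1)$ by \eqref{s1}. Rankin's trick gives
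$$\sum_{b:\ g(b)\le Z}\frac1b\le e^{\theta Z}\prod_{p\le Y}\left(1-\frac{e^{-\theta g(p)}}p\right)^{-1},$$
and \eqref{unit} follows from \eqref{r3}. For the other assertions take $\theta=1/K$ and sum over $O(\Delta+1)$ values of $t$. The integers in $(x/e,x]$ contribute only $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $D\to\infty$, and
$$K\coloneqq\sqrt{\log D},\qquad\theta\coloneqq1/K,\qquad M\coloneqq K^{5/4},\qquad G\coloneqq G(D)=\frac{e^{-\gamma}Ke^{2K-1}}{\sqrt{4\pi K}}.$$
All $o(1)$ terms are uniform in the other parameters. Note that $e^{-\theta M}=\exp(-K^{1/4})$ decays faster than any power of $K$. We shall use the elementary estimates
\begin{equation}\label{Hest}
H_\theta(u)\sim H(u)\quad(u\le e^{\sqrt K}),\qquad H_\theta(u)=K(1-u^{-\theta})+O(1)\quad(u\ge1).
\end{equation}

We cut the scales into windows of length $1/K$. Put $t_j\coloneqq e^{j/K}$ and
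$$W_j(X)\coloneqq\{a\in\N:t_j\le\log(X/a)<t_{j+1}\}.$$
Let $J$ be the set of integers $j$ with
$$\log_2\max(y,e)+3M\le j/K\le\log_2x-M .$$
If $\Delta\ge K^2/2$, then $|J|\sim K\Delta$.

\subsection{Counting in one window}

Given $t$, let $\mathcal P_t$ be the set of primes with $te^{-M}<\log p\le t$, that is, with $0\le v(p)<M$. Let $\mathcal N_t$ be the set of integers composed of primes from $\mathcal P_t$. The next lemma will be applied to two different additive functions. Its proof uses the standard Fourier method for local limit theorems, as in Stone \cite{stone}.

\begin{lemma}[Local limit estimate]\label{llt}
Let $t\in\{t_j,t_{j+1}\}$ with $t\ge e^{2M}$, let $Y=e^t$, and let $X\ge Y^{3K}$. Let $g$ be a real completely additive function with $g(p)=v(p)+O(K^{1/4})$ for $p\in\mathcal P_t$, and put
$$P\coloneqq\exp\Bigg(\sum_{p\in\mathcal P_t}\frac{e^{-\theta g(p)}}p\Bigg).$$
If $Z=K^2+O(M)$, then
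$$\sum_{\substack{cr\in W_j(X)\\ g(c)\le Z}}\frac1{cr}=(1+o(1))\,\frac{e^{-\gamma}}K\cdot\frac{Pe^{\theta Z}}{\sqrt{4\pi K}},$$
where $c$ runs over $\mathcal N_t$ and $r$ over the $Y$-rough integers.
\end{lemma}

\begin{proof}
We have $e^{-\theta g(p)}\ll1$ on $\mathcal P_t$, and $\sum_{p\in\mathcal P_t}p^{-2}=o(1)$. Hence $\sum_ce^{-\theta g(c)}/c\sim P$. Choose $\mathbf c\in\mathcal N_t$ at random with probability proportional to $e^{-\theta g(c)}/c$. Let $E(u)=e^u$ for $u\le0$ and $E(u)=0$ for $u>0$. Then
\begin{equation}\label{tilt}
\sum_{c:\ g(c)\le Z}\frac1c=(1+o(1))Pe^{\theta Z}\,\E\,E(\theta g(\mathbf c)-\theta Z).
\end{equation}

Let $\phi(\xi)=\E e^{i\xi\theta g(\mathbf c)}$, and restrict $\xi$ to a fixed interval $[-L,L]$. The Euler product gives
$$\phi(\xi)=\exp\Bigg(\sum_{p\in\mathcal P_t}\frac{h(\theta g(p))}p+o(1)\Bigg),\qquad h(u)\coloneqq e^{-u}(e^{i\xi u}-1).$$
We have $|h'(u)|\le|\xi|(1+|u|)e^{-u}$ and $\theta g(p)=\theta v(p)+O(K^{-3/4})$. Replacing $g(p)$ by $v(p)$ therefore changes the sum by $O(|\xi|K^{1/4})$. By \eqref{m2}, we conclude that
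$$\phi(\xi)=\exp\left(K\left(\frac1{1-i\xi}-1\right)+O(|\xi|K^{1/4})+o(1)\right).$$
Put $\xi=\eta/\sqrt K$. Since $\theta Z=K+O(K^{1/4})$, the function $\phi(\xi)e^{-i\xi\theta Z}$ tends to $e^{-\eta^2}$ for each fixed $\eta$. For $|\xi|\le L$ it is dominated by $\exp(-\eta^2/(1+L^2)+O(1+|\eta|))$. Fourier inversion and dominated convergence now show that
\begin{equation}\label{band}
\sqrt{4\pi K}\;\E\,\psi(\theta g(\mathbf c)-\theta Z)\to\int_{-\infty}^\infty\psi(u)\,du
\end{equation}
for every continuous integrable $\psi$ whose Fourier transform has compact support. For every $\eps>0$ there are such functions with $\psi_-\le E\le\psi_+$ and $\int(\psi_+-\psi_-)\le\eps$; see \cite[Section 8.3]{mv}. Hence \eqref{band} also holds for $\psi=E$, and the sum \eqref{tilt} is asymptotic to $Pe^{\theta Z}/\sqrt{4\pi K}$.

Since $\sum_{p\le Y}(p^{1/t}-1)/p\ll1$, we also have
$$\sum_{\substack{c>Y^K\\ g(c)\le Z}}\frac1c\le e^{-K+\theta Z}\sum_c\frac{c^{1/t}e^{-\theta g(c)}}c\ll e^{-K}Pe^{\theta Z}.$$
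By \eqref{s1}, these $c$ make a negligible contribution to the sum in the lemma. For $c\le Y^K$, the variable $r$ runs over an interval that lies above $Y^K$ and has logarithmic length $t_{j+1}-t_j\sim t/K$. By \eqref{s2}, the sum of $1/r$ is then $(1+o(1))e^{-\gamma}/K$. The lemma follows.
\end{proof}

\subsection{The upper bound}

Let $\Delta\ge K^2$, and let $A\subset[1,x/y]$ satisfy $D_A(x)\le D$. In view of \eqref{trivial}, we may assume that $u\coloneqq D/F\ge1$.

By Proposition \ref{crude}, the elements of $A$ outside the windows $W_j(x)$ with $j\in J$ contribute
$$\ll MK^2e^{2K}\ll FK^{11/4}/\Delta .$$
If $\Delta\ge K^3$, this is $o(F)$. If $\Delta<K^3$, then $\log u\sim K^2$ and $H_\theta(u)\sim K$, while the contribution is $O(FK^{3/4})$. In both cases it is $o(FH_\theta(u))$.

Fix $j\in J$. Let $t=t_j$ and $Y=e^t$, and let $g$ be given by \eqref{gdef}. Put
$$Z\coloneqq K^2-2K+2\log K .$$
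By \eqref{r2}, the elements of $A\cap W_j(x)$ with $g(a)>Z$ contribute $O(e^{2K}/K)=o(G/K)$. Write each of the others as $a=bcr$, where $b$ is $\exp(te^{-M})$-smooth, $c\in\mathcal N_t$, and $r$ is $Y$-rough.

For $p\in\mathcal P_t$ we have $w(p)\le e^M$ and $p>\exp(e^{2M})$, so
$$g(p)=(1-\theta)v(p)-\log K+O(\theta+e^{-v(p)}).$$
Thus Lemma \ref{llt} applies to $g$. By \eqref{m2},
$$\log P=\frac{K^\theta}{\theta(1-\theta)}+o(1)=K+\log K+1+o(1),$$
and therefore
\begin{equation}\label{PU}
Pe^{\theta Z}\sim Ke^{2K-1}.
\end{equation}
For $p\le e^M$ we have $w(p)\ge e^{2M}$, because $t\ge e^{3M}$. Hence
\begin{equation}\label{tiny}
g(b)=(1+O(e^{-M}))\log b\qquad\text{for all $e^M$-smooth }b .
\end{equation}
For the primes in between, \eqref{gpoint} and \eqref{m1} give
\begin{equation}\label{middle}
\sum_{e^M<p\le\exp(te^{-M})}\frac{e^{-\theta g(p)}}p\ll Ke^{-\theta M/2}.
\end{equation}

By \eqref{tiny}, the sum of $e^{-\theta g(b)}/b$ over all $e^M$-smooth $b$ is $O(K)$, and the part of it with $b>e^M$ is $O(Ke^{-\theta M/2})$. Together with \eqref{middle}, this shows that the sum over all $\exp(te^{-M})$-smooth $b>e^M$ is $O(K^2e^{-\theta M/2})$. By \eqref{s1} and Rankin's trick, the elements $a$ with $b>e^M$ thus contribute
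$$\ll Pe^{\theta Z}K^2e^{-\theta M/2}=o(G/K).$$

Now fix $b\le e^M$. By \eqref{tiny} we have $g(c)\le Z-\log b+1$, and also $cr\in W_j(x/b)$. Lemma \ref{llt} and \eqref{PU} show that the sum of $1/(cr)$ is at most $(1+o(1))b^{-\theta}G/K$.

Summing over $j\in J$, we have shown the following. After removing a subset whose reciprocal sum is $o(FH_\theta(u))$, the set $A$ becomes a disjoint union of dilates $b\cdot A_b$ with $b\le e^M$, where
\begin{equation}\label{each}
f(A_b)\le(1+o(1))Fb^{-\theta}.
\end{equation}

There is a second constraint. Let $Q=\lfloor e^M\rfloor!$ and $m\le x/Q$. If $a\in A_b$ divides $m$, then $ba$ divides $Qm$. Hence $\sum_bd_{A_b}(m)\le D$. Every $a\in A_b$ satisfies $x/(Qa)\ge\exp(e^{3M})/Q\to\infty$, so averaging over $m$ gives
\begin{equation}\label{total}
\sum_bf(A_b)\le(1+o(1))D .
\end{equation}

Let $B=\lceil u\rceil$. From \eqref{each} and \eqref{total},
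\begin{align*}
\sum_b\frac{f(A_b)}b&\le\sum_{b<B}\left(\frac1b-\frac1B\right)f(A_b)+\frac1B\sum_bf(A_b)\\
&\le(1+o(1))F\left(\sum_{b<B}\left(\frac1b-\frac1B\right)b^{-\theta}+\frac uB\right).
\end{align*}
The last bracket is at most $H(u)$, and it is also at most $H_\theta(u)+1$. We use the first bound when $u\le e^{\sqrt K}$ and the second otherwise. By \eqref{Hest}, in both cases $f_A(x)\le(1+o(1))FH_\theta(u)$, as required.

\subsection{A construction without small primes}

\begin{proposition}\label{core}
Suppose that $\Delta\ge\frac12\log D$. Then there is a set $A\subset[1,x/y]$ of $D$-rough integers with
$$D_A(x)\le D\qquad\text{and}\qquad f(A)\ge(1-o(1))\min(D,F).$$
\end{proposition}

\begin{proof}
We start with a single window. Let $j\in J$, and now put $t=t_{j+1}$, $Y=e^t$ and $s=K/t$. Define a completely additive function $g$ and a level $Z$ by
$$g(p)\coloneqq-\log(1-p^{-s})=-\log\left(1-\exp(-Ke^{-v(p)})\right),\qquad Z\coloneqq K^2-K-4\log K .$$
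Let $A_j(X)$ be the set of all $cr\in W_j(X)$ such that $c\in\mathcal N_t$, $g(c)\le Z$, and $r$ is $Y$-rough. Write $A_j=A_j(x)$. The elements of $A_j$ are $D$-rough and at most $x/y$.

On $\mathcal P_t$ we have $g(p)=v(p)+O(\log K)$, so Lemma \ref{llt} applies. By \eqref{m2} and the substitution $z=Ke^{-v}$,
$$\log P=\int_{Ke^{-M}}^K(1-e^{-z})^\theta\,\frac{dz}z+o(1)=K+\log K+o(1).$$
Here we used that $(1-e^{-z})^\theta$ equals $z^\theta(1+O(\theta z))$ for $z\le1$, and $1+O(\theta e^{-z})$ for $z\ge1$. So $Pe^{\theta Z}\sim Ke^{2K-1}$, just as in \eqref{PU}, and
\begin{equation}\label{size}
f(A_j(X))\sim G/K\qquad\text{whenever }\log X\ge3Kt_{j+1}.
\end{equation}

Next we claim that
\begin{equation}\label{peak}
d_{A_j}(n)\le DK^{-4}\qquad(n\le x).
\end{equation}
Suppose that $cr\in A_j$ divides $n$. Then $n/(cr)\le Y$. So $r$ is the $Y$-rough part of $n$, and $c$ is a divisor of the $Y$-smooth part $m$ of $n$ with $m/c\le Y$. Consequently the Jordan totient satisfies
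$$J_s(c)=c^s\prod_{p\mid c}(1-p^{-s})\ge c^se^{-g(c)}\ge m^se^{-K-Z}.$$
Since $\sum_{c\mid m}J_s(c)=m^s$, there are at most $e^{K+Z}=DK^{-4}$ such $c$. This proves \eqref{peak}.

We now combine the windows. Call two indices \emph{distant} if they differ by at least $KM$. If $j<j'$ are distant, then every $a'\in A_{j'}$ is $\exp(t_{j+1})$-rough, whereas $n/a\le\exp(t_{j+1})$ for every multiple $n\le x$ of an element $a\in A_j$. Thus $a'$ is coprime to $n/a$, and we have:
\begin{equation}\label{chain}
\text{if $a\in A_j$ and $a'\in A_{j'}$ both divide some $n\le x$, then $a'\mid a$.}
\end{equation}
Let $A^*=\bigcup_{j\in J}A_j$, let $N(n)=d_{A^*}(n)$, and let $D_1=\lfloor(1-1/K)D\rfloor$. Our set is
$$A\coloneqq\{a\in A^*:N(a)\le D_1\}.$$

Let $n\le x$ have a divisor in $A$, and choose such a divisor $a\in A_j$ with $j$ minimal. By \eqref{chain}, the divisors of $n$ in windows distant from $j$ that lie in $A$ all divide $a$, so they number at most $D_1$. By \eqref{peak}, the other windows supply at most $(KM+1)DK^{-4}\le D/K$ divisors. Hence $D_A(x)\le D$.

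In the other direction, the $i$th smallest divisor $a$ of $n$ in $A^*$ has $N(a)\le i$. Therefore $d_A(n)\ge\min(N(n),D_1)$. If $\mathbf n$ is a uniformly random integer in $[1,x]$, it follows that
\begin{equation}\label{stop}
f(A)\ge\E\,d_A(\mathbf n)\ge\E\min(N(\mathbf n),D_1).
\end{equation}

It remains to estimate two moments of $N(\mathbf n)$. As $x/a\to\infty$ uniformly for $a\in A^*$, estimate \eqref{size} gives $\E N(\mathbf n)\sim|J|G/K\sim F$. Let $j<j'$ be distant and let $a'\in A_{j'}$. Since $a'$ is $\exp(t_{j+1})$-rough, the multiples of $a'$ in $A_j$ form the set $a'\cdot A_j(x/a')$. Moreover $\log(x/a')\ge t_{j'}\ge3Kt_{j+1}$. So \eqref{chain} and \eqref{size} give
$$\E\,d_{A_j}(\mathbf n)d_{A_{j'}}(\mathbf n)\le\sum_{a'\in A_{j'}}\frac{f(A_j(x/a'))}{a'}=(1+o(1))\left(\frac GK\right)^2.$$
By \eqref{peak}, the pairs $j,j'$ that are not distant contribute at most $(2KM+1)DK^{-4}\,\E N(\mathbf n)$ to the second moment. Hence
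$$\E N(\mathbf n)^2\le(1+o(1))F^2+o(DF).$$

Fix $\eps>0$. If $F\ge\eps D$, then $N(\mathbf n)$ has variance $o(F^2)$. By Chebyshev's inequality, the right-hand side of \eqref{stop} is then $(1+o(1))\min(D,F)$. If $F<\eps D$, then it is at least
$$\E N(\mathbf n)-\frac{\E N(\mathbf n)^2}{D_1}\ge(1-\eps-o(1))F .$$
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The lower bound}

Let $\Delta\ge K^2$ and $u=D/F$. If $u\le1$, then Proposition \ref{core} already gives the lower bound in Theorem \ref{main}, so suppose that $u>1$.

For certain integers $b\le e^M$ we shall choose numbers $D_b$ with $\sum_bD_b\le D$ and $\log D_b=K^2+O(M)$. Apply Proposition \ref{core} with $(x/b,y,D_b)$ in place of $(x,y,D)$ to obtain sets $A_b$. Replacing $x$ by $x/b$ changes $\Delta$ only by $o(1)$. The elements of $A_b$ are $e^M$-rough, so the dilates $b\cdot A_b$ are disjoint. Their union $A$ lies in $[1,x/y]$, and for $n\le x$ we have
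$$d_A(n)=\sum_{b\mid n}d_{A_b}(n/b)\le\sum_bD_b\le D .$$
Expanding $\sqrt{\log D_b}$ about $K$ shows that $G(D_b)\sim(D_b/D)^\theta G$. Hence
\begin{equation}\label{dilates}
f(A)\ge(1-o(1))\sum_b\frac1b\min\left(D_b,\ (D_b/D)^\theta F\right).
\end{equation}

If $u\le e^{\sqrt K}$, take $D_b=F$ for $b\le u$. If the fractional part $\{u\}$ is at least $1/K$, also take $D_b=\{u\}F$ for $b=\lceil u\rceil$. Then $(D_b/D)^\theta\to1$, and \eqref{dilates} gives $f(A)\ge(1-o(1))FH(u)$.

If $u>e^{\sqrt K}$, take $D_b=D/(2Mb)$ for $b\le B\coloneqq\min(e^M,u/(2M))$. These numbers are at least $F$, and their sum is at most $D$. Now \eqref{dilates} gives
$$f(A)\ge(1-o(1))F\sum_{b\le B}b^{-1-\theta}.$$
By \eqref{Hest}, the last sum is $H_\theta(u)-O(\log K)$, while $H_\theta(u)\gg\sqrt K$.

In both cases $f(A)\ge(1-o(1))FH_\theta(u)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Deduction of Theorem \ref{threshold}}

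\begin{corollary}\label{cor}
Let $C\ge1$ be fixed. If $A\subset[1,x/y]$, $f=f_A(x)$ is sufficiently large in terms of $C$, and $D_A(x)\le Cf$, then $f\ll_C\Delta G(f)$.
\end{corollary}

\begin{proof}
Put $D=Cf$. If $\Delta<\log D$, then \eqref{crudeR} gives $f\le D^{o(1)}$, which is impossible. So Theorem \ref{main} applies, and with $u=D/F$ it gives $1/C\le(1+o(1))H(u)/u$. This forces $u\ll_C1$. Since $G(D)\sim G(f)$, we are done.
\end{proof}

For fixed $u>0$ we have $\sqrt{\log(u\Theta(x))}=\sqrt{\log_3x}+1+o(1)$, and hence
$$(\log_2x)\,G(u\Theta(x))\sim\Theta(x).$$
Part (iii) of Theorem \ref{threshold} now follows from Theorem \ref{main}. Part (i) follows from the case $u=1$ together with \eqref{trivial}.

For part (ii), suppose that $f=f_A(x)\ge\Theta(x)$ and $D_A(x)\le Cf$. For large $x$ we have $G(f)\le G(\Theta(x))(f/\Theta(x))^{1/2}$. Corollary \ref{cor} then gives $f\ll_C\Theta(x)(f/\Theta(x))^{1/2}$, so that $f\ll_C\Theta(x)$. \qed

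\section{Proof of Theorems \ref{large} and \ref{infinite}}

For these theorems a simpler construction suffices. It is a weighted variant of the sets with a prescribed number of prime factors used in \cite{tao}, and we count its elements by sampling primes independently, as in \cite[Lemma 1]{tao}.

\begin{lemma}[Products of $k$ primes]\label{products}
Let $T=\log_2x\to\infty$ and $0<\lambda\le2T^{-1/2}$. Let $k\le T$ be an integer tending to infinity. Put
$$\mu\coloneqq\int_0^Te^{-\lambda v}\,dv,\qquad\bar v\coloneqq\frac1\mu\int_0^Tve^{-\lambda v}\,dv .$$
Then there is a set $B\subset[1,x]$ such that
$$\log f(B)\ge k\left(1+\log\frac\mu k+\lambda\bar v-o(1)\right)$$
and, uniformly for all $X\ge3$,
$$D_B(X)\le\exp\Big(k\big(\log_2X-T+(1+o(1))\bar v\big)\Big).$$
\end{lemma}

\begin{proof}
We have $\mu\asymp\bar v\asymp\min(T,1/\lambda)\gg\sqrt T$. Let $v(p)=T-\log_2p$. By \eqref{m2}, for $i=0,1,2$,
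$$\sum_{T^3<p\le x^{1/k}}\frac{v(p)^ie^{-\lambda v(p)}}p=\int_0^Tv^ie^{-\lambda v}\,dv+O(\mu^i\log T),$$
and the integral has order $\mu^{i+1}$.

Choose $k$ primes independently from $(T^3,x^{1/k}]$, with probabilities proportional to $e^{-\lambda v(p)}/p$. They are distinct with probability $1-O(k^2/T^3)$. By Chebyshev's inequality there is a $\delta=o(1)$ such that, with probability at least $1/2$, they are distinct and satisfy $|\sum v(p)-k\bar v|\le\delta k\bar v$. Let $B$ be the set of products that arise in this event.

Since $\lambda\bar v\ll1$, each $a\in B$ occurs with probability $a^{-1}k!\,\mu^{-k}\exp(-\lambda k\bar v+o(k))$. These probabilities sum to at least $1/2$, so the first claim follows from Stirling's formula.

For the second claim, let $n\le X$. Then
$$\sum_{a\in B:\ a\mid n}\ \prod_{p\mid a}\log p\le\Bigg(\sum_{p\mid n}\log p\Bigg)^k\le(\log X)^k,$$
and each term on the left is at least $\exp(kT-(1+\delta)k\bar v)$.
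\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Write $T=\log_2x$ and $V=\log D\ge T$. The infimum in the theorem is
$$I(V)\coloneqq\inf_{\theta>0}\left(\theta V+\int_0^Te^{-\theta v}\,dv\right).$$
It equals $T$ when $V\ge T^2/2$. For $0<V<T^2/2$ it is attained at the point $\theta$ where $\int_0^Tve^{-\theta v}\,dv=V$, and this point satisfies $\theta\le V^{-1/2}$. Also $I(V)\gg\sqrt T$ for $V\ge T/2$.

If $V\ge T^2/2$, the upper bound is trivial. Otherwise, apply \eqref{unit} with the larger of $T^{-2}$ and the optimal $\theta$, and sum over $O(T)$ values of $t$. This gives $\log R(x,D)\le I(V)+O(\log T)$, which suffices.

For the lower bound, fix $0<\eps<1/2$ and put $V'=(1-\eps)\min(V,T^2/2)$. From the definition of $I$ we have $I(V')\ge(1-\eps)I(V)$. Let $\lambda$ be the optimal $\theta$ for $V'$, so that $\mu\bar v=V'$. Apply Lemma \ref{products} with $k=\lfloor\mu\rfloor$. The resulting set has $\log D_B(x)\le(1+o(1))V'\le V$, and
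$$\log f(B)\ge\mu+\lambda V'-o(\mu)=(1-o(1))I(V').$$
Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $\varphi(T)\coloneqq\log f_A(\exp\exp T)$. This function is non-decreasing and tends to infinity, and $\beta\coloneqq\limsup\varphi(T)/T$ is at most $1$. Suppose that $C>0$ and that $\log D_A(X)\le C(\log f_A(X))^2$ for all large $X$. We must show that $C\ge c_*$.

Let $T'\ge T$ be large, and put $x=\exp\exp T$ and $Y=\exp\exp T'$. Apply Lemma \ref{random} with $xY$ in place of $x$, and with $D=D_A(xY)$. By \eqref{r1}, the elements $a\le x$ of $A$ with $g(a)>\log(D/\theta)$ have reciprocal sum at most $1$. We bound the others by Rankin's trick and \eqref{r3} with $u=\log x$. Since $xY\le\exp\exp(T'+1)$, the outcome is
\begin{equation}\label{rec}
\varphi(T)\le C\theta\,\varphi(T'+1)^2+\frac{e^{\sigma T}-1}{\theta e^{\sigma T'}}+O\left(\log\frac1\theta\right)
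\end{equation}
for all $0<\theta\le\theta_0$, where $\sigma=\theta(1-\theta)$.

We first rule out $\beta=0$. Let $L$ be a large constant, and suppose that $\varphi(T+L\varphi(T)+1)\le2\varphi(T)$ for some large $T$. Take $T'=T+L\varphi(T)$ and $\theta=1/(8C\varphi(T))$ in \eqref{rec}. This gives
$$\varphi(T)\le\left(\tfrac12+8Ce^{-L/(16C)}\right)\varphi(T)+O_C(\log\varphi(T)),$$
which is false if $L$ and $T$ are large enough. So for a large starting value $T_0$, the sequence $T_{n+1}=T_n+L\varphi(T_n)+1$ satisfies $\varphi(T_{n+1})>2\varphi(T_n)$ for all $n$. Then $T_n\le T_0+L\varphi(T_n)+n$, and hence $\beta>0$.

Now define $\kappa\ge1$ by $e^{\tau(1-\kappa)}=\beta$. Take $\theta=\tau/T$ and $T'=\kappa T$ in \eqref{rec}, and let $T\to\infty$ along a sequence on which $\varphi(T)/T\to\beta$. Since $(e^\tau-1)/\tau=e^\tau/2$, we obtain
$$\beta\le C\tau\kappa^2\beta^2+\frac\beta2 .$$
As $e^z/z^2\ge e^2/4$ for all $z>0$, it follows that
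$$C\ge\frac1{2\tau\kappa^2\beta}=\frac{\tau e^{-\tau}}2\cdot\frac{e^{\tau\kappa}}{(\tau\kappa)^2}\ge\frac{\tau e^{2-\tau}}8=c_* .$$

To show that equality can occur, put $\beta_*=e^{\tau-2}$. For each large integer $T$, let $B_T$ be the set given by Lemma \ref{products} with $x=\exp\exp T$, $\lambda=\tau/T$ and $k=\lfloor\beta_*T/2\rfloor$. The equation defining $\tau$ gives $\mu=T/2$ and $\bar v=(1-1/\tau)T$. Hence
$$\log f(B_T)\ge k\big(1+(2-\tau)+(\tau-1)-o(1)\big)=(\beta_*-o(1))T .$$
The set $A=\bigcup_TB_T$ therefore satisfies $\log f_A(X)\ge(\beta_*-o(1))\log_2X$.

Fix $0<\eps<1$. For all $T$ sufficiently large in terms of $\eps$, the lemma gives
$$D_{B_T}(X)\le\exp\left(k\left(\log_2X-\frac{(1-\eps)T}\tau\right)\right).$$
This is less than $1$ when $T>\tau(\log_2X)/(1-\eps)$. For every $T$ it is at most $\exp\big(\beta_*\tau(\log_2X)^2/(8(1-\eps))\big)$. The finitely many smaller values of $T$ supply only $O_\eps(1)$ divisors. Summing over $T$ and letting $\eps\to0$, we conclude that
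$$\limsup_{X\to\infty}\frac{\log D_A(X)}{(\log f_A(X))^2}\le\frac{\tau}{8\beta_*}=c_* .\qedhere$$
\end{proof}

\end{document}
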